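\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\title{A short proof of optimal distribution-free\\ change detection with conformal martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

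\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya and Ramdas recently constructed a conformal change detector that knows neither the pre-change nor the post-change law and is first-order minimax optimal. Its delay is $\log T/\mathrm{KL}$ for a change at time $T$ when the probability of false alarm (PFA) is controlled, and $\log\gamma/\mathrm{KL}$ when the average run length (ARL) is at least $\gamma$. We give a short proof of their general delay bound and of both minimax theorems, for the same detector and with no added regularity. The detector learns its score by sorting a histogram. We observe that this sort is an exact maximum likelihood fit over the rearrangements of one fixed step density. The delay bound then follows by adding two instances of a single uniform Hoeffding bound. The expected delay requires this bound at only two times, and one averaging argument gives both lower bounds.
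\end{abstract}

\noindent\textbf{Keywords:} Distribution-free inference; sequential changepoint detection; conformal martingales; detection delay; rearrangement inequality.

\section{Introduction}

An analyst who monitors a sensor or the inputs of a deployed model wants to learn quickly when their distribution changes. Often there is no reliable model for the data on either side of the change. In mathematical terms, one observes independent elements of a measurable space $\mathcal X$ with
\[
X_1,\dots,X_T\sim P_0,\qquad X_{T+1},X_{T+2},\ldots\sim P_1,
\]
where $P_0$, $P_1$ and $T$ are unknown. Let $\P_T$ denote this law and $\P_\infty$ the law with no change. A detector is a stopping time $\tau$. It must keep the delay $\tau-T$ small subject to a PFA constraint $\P_\infty(\tau<\infty)\le\alpha$ or an ARL constraint $\E_\infty\tau\ge\gamma$, imposed for every $P_0$.

\citet{BR}, abbreviated BR below, showed that for late changes ignorance of the two laws costs nothing to first order. Their detector cuts the stream into short blocks. It reorders the conformal ranks in each block according to a histogram of the previous block, and bets on the result with increasing densities. The hard part of their analysis is to show that these bets grow at the full Kullback--Leibler rate, with exponentially small failure probability. To our knowledge, theirs is the only existing proof.

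Our proof rests on one observation. Fix a step density $g$ whose growth rate is nearly optimal. Betting with the increasing version of $g$ on the reordered ranks amounts to betting with a rearrangement $g_j$ of $g$ on the original ranks. The sort gives the largest values of $g$ to the fullest bins. Hence, on every sample path, $g_j$ has at least the likelihood of $g$ on the previous block. All the blocks together contain too few bins for this choice to overfit, so the $g_j$ grow nearly as fast as $g$.

\paragraph{Notation.}
The $K$-\emph{bins} are the intervals $[(v-1)/K,v/K)$, $1\le v\le K$, with the point $1$ added to the last. Integrals without limits are over $[0,1]$. We assume $P_1\ll P_0$ and write $L=dP_1/dP_0$ and $D=D_{\mathrm{KL}}(P_1\|P_0)\in(0,\infty)$.

\subsection{Summary of contributions}
We reprove the main results of BR: their Theorems 3.3, 3.7 and 3.8, with Corollaries 3.4 and 3.6. The detector and the optimality statements are theirs. The simplifications are the following.
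\begin{itemize}
\item \textbf{One uniform bound for the learned score.} BR control each histogram in $L^1$ by the bounded-differences inequality and prove that rearrangement is stable in $L^1$. They take a union bound over permutations in each block, classify blocks as good or bad, and bound the number of bad ones. We use none of these steps. Lemma~\ref{lem:uniform} treats the whole window at once, and no individual histogram has to be accurate.
\item \textbf{Expected delay and uniformity.} BR sum tail probabilities over a long range, and they return to the proof of their growth lemma to obtain uniformity in $T$. We evaluate the tail at two multiples of $\log\gamma$, and obtain uniformity by applying the theorem to the worst changepoint.
\item \textbf{One lower bound for both regimes.} Lemma~\ref{lem:lower} replaces two separate arguments. It also shows that the PFA lower bound holds without the PFA constraint.
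\end{itemize}

\subsection{Related Work}

\paragraph{Conformal and $e$-value based methods.}
Betting on sequential ranks is due to \citet{VNG}; see also \citet{Vovk}. Aggregating restarted bets is the $e$-detector construction of \citet{SRR}. We take three elementary devices from the proof in BR: comparing ranks with their population versions, discarding points near bin edges, and counting rank positions in a bin.

\paragraph{Detection with unknown laws.}
For a known pre-change law, \citet{LTV} use binning and \citet{LV} use density estimation. \citet{MB} treat two unknown laws on a finite alphabet, and \citet{SR} treat general model classes through point-null $e$-processes. Our lower bound, like those of BR, uses the change of measure of \citet{Lai}.

\paragraph{Empirical risk minimization.}
Comparing an empirical optimizer with a fixed competitor through a uniform deviation bound is a standard argument \citep[Chapter~8]{DGL}. The union bound over signs in Lemma~\ref{lem:uniform} is the one behind the Bretagnolle--Huber--Carol inequality \citep[Appendix~A.6]{VW}.

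\paragraph{Outline of the paper.}
Section~\ref{sec:background} lists the classical tools and defines the detector. Section~\ref{sec:optimality} states the delay and minimax results, and Section~\ref{sec:conclusion} concludes. The lemmas and all proofs are in the appendices.

\section{Background and Main Results}\label{sec:background}

\subsection{Preliminaries}
Fix a measurable score $s:\mathcal X\to\R$ and put $Y_t=s(X_t)$. Let $\lambda_1,\lambda_2,\dots$ be iid uniform on $(0,1)$ and independent of the data. The conformal ranks are
\[
u_t=\frac1t\sum_{i=1}^t\bigl(\one\{Y_i<Y_t\}+\lambda_t\one\{Y_i=Y_t\}\bigr).
\]
Besides textbook measure theory and optional stopping, we use five facts.
\begin{enumerate}
\item[(F1)] If the $Y_t$ are exchangeable, the $u_t$ are iid uniform \citep{VNG,Vovk}.
\item[(F2)] If $Y$ has CDF $F$ and $\lambda$ is an independent uniform variable, then $V=(1-\lambda)F(Y-)+\lambda F(Y)$ is uniform and $Y=F^{-1}(V)$ almost surely, where $F^{-1}$ is the quantile function \citep[Proposition~2.1]{Rusch}.
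\item[(F3)] A sum of $r$ independent variables, each confined to an interval of length $l$, exceeds its mean by $xr$ or more with probability at most $e^{-2rx^2/l^2}$ \citep{Hoeffding}.
\item[(F4)] The empirical CDF $\widehat F$ of $T$ iid draws from $F$ satisfies $\P(\|\widehat F-F\|_\infty>x)\le2e^{-2Tx^2}$ \citep{Massart}.
\item[(F5)] Over permutations $\sigma$, the sum $\sum_v x_vy_{\sigma(v)}$ is largest when the two lists are ordered alike \citep[Theorem~368]{HLP}.
\end{enumerate}

The information carried by the score is $D_s=D_{\mathrm{KL}}(P_1\circ s^{-1}\|P_0\circ s^{-1})\le D$. If $L$ is a measurable function of $s$, that function is the likelihood ratio of the score laws, so $D_s=D$. This holds for every pair of laws when $\mathcal X$ is standard Borel and $s$ is a Borel injection, since $s$ then has a measurable inverse on its image \citep[Corollary~15.2]{Kechris}.

\subsection{The learned-score detector}
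The following is Algorithm~1 of BR, with threshold $b>0$ and deterministic weights $w_k\ge0$.

\paragraph{Blocks.}
Block $j\ge0$ is $J_j=\{a_j,\dots,a_j+\ell_j-1\}$, where $a_0=1$ and $a_{j+1}=a_j+\ell_j$. Put $B_j=\log(e+a_j)$ in the \emph{PFA schedule} and $B_j=\max(1,\log b)$ in the \emph{ARL schedule}. Then $\ell_j=\lceil\sqrt{B_j}\rceil$, and $K_j$ is the largest power of two not exceeding $\max\{1,\min(B_j,a_j/B_j)^{1/8}\}$.

\paragraph{Learned ranks.}
Let $t\in J_j$ with $j\ge1$. The \emph{count} of a $K_j$-bin is the number of $u_i$, $i\in J_{j-1}$, that it contains. List the positions $i=1,\dots,t$ by increasing count of the bin containing the midpoint $(i-\frac12)/t$, with smaller $i$ first in a tie. Let $\pi_t(i)$ be the place of $i$ in this list. On $J_0$, let $\pi_t$ be the identity. Define
\[
R_t=1+\lfloor tu_t\rfloor,\qquad \tilde u_t=\frac{R_t-1/2}{t},\qquad p_t=u_t+\frac{\pi_t(R_t)-R_t}{t}.
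\]
The detector bets on $p_t$. The midpoint $\tilde u_t$ is only used in the proofs.

\paragraph{Bets and alarms.}
Enumerate as $\varphi_1,\varphi_2,\dots$ the continuous, nondecreasing, piecewise linear functions on $[0,1]$ whose breakpoints and values there are rational. Put $f_\theta=e^{\varphi_\theta}/\int e^{\varphi_\theta}$ and $W_t=\sum_{k\le t}w_k$, fix $\rho\in(0,1)$, and set
\begin{gather*}
M_{k,t}=2^{-k}+\sum_{\theta=1}^k2^{-\theta}\prod_{i=k}^tf_\theta(p_i),\\
S_t=\sum_{k\le t}w_kM_{k,t},\qquad Z_t=\max_{k\le t}w_kM_{k,t},\qquad \bar S_t=\rho W_t+(1-\rho)S_t.
\end{gather*}
The three \emph{alarms} $\tau_S$, $\tau_Z$ and $\bar\tau$ are the first times at which $S_t$, $Z_t$ and $\bar S_t$ are at least $b$. The default weights for PFA control are
\begin{equation}\label{eq:weights}
w_k=\frac1{\log(e+k-1)}-\frac1{\log(e+k)}=\int_{e+k-1}^{e+k}\frac{dx}{x\log^2x}.
\end{equation}
They sum to one and satisfy $\log(1/w_k)\sim\log k$.

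\begin{proposition}[Distribution-free validity]\label{prop:valid}
For every $P_0$, each alarm $\tau$ satisfies $\P_\infty(\tau\le m)\le W_m/b$ for all $m\ge1$. In particular, its PFA is at most $\alpha$ if $\sum_kw_k\le1$ and $b=1/\alpha$. If $w_k\equiv1$ and $b=\gamma$, then $\E_\infty\tau\ge\gamma$, and $\bar\tau\le\lceil\gamma/\rho\rceil$ on every path.
\end{proposition}

\section{Optimality properties of the detector}\label{sec:optimality}

\subsection{Upper bounds on detection delay}
Let $T=T_n\to\infty$ and $b=b_n$ be arbitrary sequences; we suppress $n$. Put $B=\log T$ for the PFA schedule and $B=\log b$ for the ARL schedule, and let $K_*=\min(B,T/B)^{1/8}$. Call a positive sequence $r$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
K_*\to\infty,\qquad \sqrt B=o(r),\qquad rK_*=o(T).
\end{equation}
For $r=\log(b/w_{T+1})$, these are the two sets of scale conditions in Theorem~3.3 of BR, written in one line.

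\begin{theorem}[Delay for general weights]\label{thm:delay}
Suppose that $D_s>0$, that $w_{T+1}>0$, and that $\beta=\log(b/w_{T+1})$ is admissible. Fix $A_0>1/D_s$. There is $c>0$ such that, for each alarm $\tau$, each fixed $A\ge A_0$ and all large $n$,
\begin{equation}\label{eq:tail}
\P_T(\tau>T+A\beta)\le\exp\{-c\min(A\beta,\,T/K_*^2)\}\longrightarrow0.
\end{equation}
If also $q:=\liminf_n(1-W_T/b)>0$, then
\[
\P_T(\tau>T+A\beta\mid\tau>T)\to0,\qquad \liminf_n\P_T(T<\tau\le T+A\beta)\ge q.
\]
\end{theorem}

\begin{remark}
BR print this theorem with $D$ in place of $D_s$, and their proof uses $D_s=D$. In that case their statement is contained in ours. Some condition on the score is necessary, because a constant score gives $u_t=\lambda_t$ whatever the data. Their minimax theorems assume an injective score and are unaffected.
\end{remark}

\begin{corollary}[Delay under PFA control]\label{cor:pfa}
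Let $D_s>0$. Use the PFA schedule with $b=1/\alpha$, $\sum_kw_k\le1$ and $\log(1/w_k)\sim(1+\eta)\log k$ for some $\eta\ge0$. For each alarm and each $A>(1+\eta)/D_s$, the probability of $\tau>T+A\log T$ tends to zero, also conditionally on $\tau>T$. Moreover, $\liminf_n\P_T(T<\tau\le T+A\log T)\ge1-\alpha$.
\end{corollary}

\begin{corollary}[Delay under ARL control]\label{cor:arl}
Let $D_s>0$. Use the ARL schedule with $w_k\equiv1$, $b=\gamma\to\infty$ and $\log\gamma=o(T)$. For each alarm and each $A>1/D_s$, we have $\P_T(\tau>T+A\log\gamma)\to0$. If also $T=o(\gamma)$, then $\P_T(\tau>T)\to1$ and
\[
\limsup_n\frac{\E_T[\bar\tau-T\mid\bar\tau>T]}{\log\gamma}\le\frac1{D_s}.
\]
\end{corollary}

\subsection{A restricted minimax guarantee for PFA}
Let $\mathfrak T_{\rm raw}$ consist of the stopping times of $(X_t)$, and $\mathfrak T_{\rm rand}\supseteq\mathfrak T_{\rm raw}$ of the stopping times of $(X_t,\lambda_t)$. These may depend on $P_0$ and $P_1$. Fix $\alpha,\delta,\kappa\in(0,1)$ and put $I_N=\{\lceil\kappa N\rceil,\dots,N\}$. For either class $\mathfrak T$, let $d_N^*(\mathfrak T)$ be the least integer $r$ for which some $\tau\in\mathfrak T$ satisfies
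\[
\P_\infty(\tau<\infty)\le\alpha\qquad\text{and}\qquad\min_{T\in I_N}\P_T(T<\tau\le T+r)\ge1-\delta.
\]
If there is no such $r$, set $d_N^*(\mathfrak T)=\infty$.

\begin{theorem}[PFA minimaxity]\label{thm:pfa}\leavevmode
\begin{enumerate}
\item For either class, $\liminf_Nd_N^*(\mathfrak T)/\log N\ge1/D$.
\item Let $D_s=D$, as holds for a Borel injection on a standard Borel space. Use the PFA schedule, the weights \eqref{eq:weights} and $b=1/\bar\alpha$, where $0<\bar\alpha\le\alpha$ and $\bar\alpha<\delta$. Each alarm has PFA at most $\bar\alpha$ under every iid law, and for every $A>1/D$,
\[
\max_{T\in I_N}\P_T(\tau>T+\lceil A\log N\rceil)\to0.
\]
Hence $d_N^*(\mathfrak T_{\rm rand})/\log N\to1/D$, and each alarm attains this limit.
\end{enumerate}
\end{theorem}

\subsection{A restricted minimax guarantee for ARL}
Now let $\gamma\to\infty$, and let $N=N_\gamma$ satisfy $\log\gamma=o(N)$ and $N=o(\gamma)$. Let $\mathcal C_\gamma(\mathfrak T)$ consist of those $\tau\in\mathfrak T$ with $\gamma\le\E_\infty\tau<\infty$ and $\P_\infty(\tau\le m)\le m/\gamma$ for all $m\ge1$. The risk and the minimax risk are
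\[
\mathcal R_\gamma(\tau)=\max_{T\in I_N}\E_T[\tau-T\mid\tau>T],\qquad
\mathcal R^*_\gamma(\mathfrak T)=\inf_{\tau\in\mathcal C_\gamma(\mathfrak T)}\mathcal R_\gamma(\tau).
\]

\begin{theorem}[ARL minimaxity]\label{thm:arl}\leavevmode
\begin{enumerate}
\item For either class, $\liminf_\gamma\mathcal R_\gamma^*(\mathfrak T)/\log\gamma\ge1/D$.
\item Use the ARL schedule with $w_k\equiv1$ and $b=\gamma$. Then $\bar\tau\in\mathcal C_\gamma(\mathfrak T_{\rm rand})$ and $\gamma\le\E_\infty\bar\tau\le\lceil\gamma/\rho\rceil$. If $D_s=D$, then
\[
\lim_\gamma\frac{\mathcal R_\gamma(\bar\tau)}{\log\gamma}=\lim_\gamma\frac{\mathcal R^*_\gamma(\mathfrak T_{\rm rand})}{\log\gamma}=\frac1D.
\]
\end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec:conclusion}
The learning step of BR is an empirical optimization over a small class, and one uniform deviation bound suffices to analyze it. It is needed only because their bets are monotone: Remark~\ref{rem:unsorted} shows that a larger dictionary attains the same limits on the original ranks. As in BR, all limits are taken for a fixed pair $(P_0,P_1)$. We have not revisited their results on the suboptimality of earlier detectors or on fixed changepoints.

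\appendix
\begin{center}\textbf{\Large Appendices}\end{center}

\paragraph{Organization of the Appendices.}
Appendix~\ref{app:lemmas} states four lemmas. Appendix~\ref{app:proofs} derives the main results from them and then proves the lemmas.

\section{Auxiliary Lemmas}\label{app:lemmas}

\paragraph{Population ranks.}
Let $F$ be the CDF of the score under $P_0$, and put $V_t=(1-\lambda_t)F(Y_t-)+\lambda_tF(Y_t)$. Let $L_s$ be the likelihood ratio of the score laws and $h=L_s\circ F^{-1}$. By (F2), under $P_0$ the variable $V_t$ is uniform and $L_s(Y_t)=h(V_t)$. Reweighting by $L_s(Y_t)$ shows that, under $\P_T$,
\[
V_{T+1},V_{T+2},\dots\text{ are iid with density }h,\qquad\text{and}\qquad\int h\log h=D_s.
\]

\paragraph{The detection window.}
Given an admissible integer sequence $r$, let $\W=\{T+1,\dots,T+r\}$. By \eqref{eq:admissible}, $B\to\infty$ and both $B$ and $r$ are $o(T)$. A block that meets $\W$ has length $O(\sqrt B)$, so $a_j\sim T$ and $B_j\sim B$. Uniformly over these blocks, for large $n$,
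\begin{equation}\label{eq:scales}
\ell_j\sim\sqrt B,\qquad K_*/3\le K_j\le2K_*.
\end{equation}
Let $K$ be the largest of these $K_j$. They are powers of two, so each of them divides $K$. Also $K=o(\sqrt B)$ and $T/K_*^2\ge T^{3/4}\to\infty$.

\begin{lemma}[A step density and a bet above it]\label{lem:step}
Let $0<\mu<D_s$. There are $\epsilon>0$, a power of two $\nu$, a positive density $g$ constant on the $\nu$-bins, and integers $\theta,Q\ge1$ such that $\int h\log g=\mu+4\epsilon$ and
\begin{equation}\label{eq:majorant}
\log f_\theta(p)\ge\log g^\uparrow(x)-\epsilon\qquad\text{for all }p,x\in[0,1]\text{ with }x\le p+1/Q.
\end{equation}
Here $g^\uparrow$ is $g$ with its $\nu$ values sorted increasingly.
\end{lemma}

\begin{lemma}[Uniform deviation bound]\label{lem:uniform}
Fix $C,\epsilon>0$. Let $\Phi$ be the set of families $(\phi_t)_{t\in\W}$ of functions $[0,1]\to[-C,C]$ that are constant on the $K$-bins and depend on $t$ only through its block. There is $c>0$, depending only on $h,C,\epsilon$, such that for large $n$, with $\P_T$-probability at least $1-\exp\{-c\min(r,T/K_*^2)\}$,
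\[
\sup_{\phi\in\Phi}\Bigl|\sum_{t\in\W}\Bigl(\phi_t(z_t)-\int h\phi_t\Bigr)\Bigr|\le\epsilon r\qquad\text{for both }z=u\text{ and }z=\tilde u.
\]
\end{lemma}

\begin{lemma}[Growth of the learned bet]\label{lem:growth}
Let $0<\mu<D_s$. There are $\theta\ge1$ and $c>0$, depending only on $h$ and $\mu$, such that for every admissible integer sequence $r$ and all large $n$,
\[
\P_T\Bigl(\sum_{t\in\W}\log f_\theta(p_t)<\mu r\Bigr)\le\exp\{-c\min(r,T/K_*^2)\}.
\]
\end{lemma}

\begin{lemma}[Short windows are missed]\label{lem:lower}
Let $N,\Gamma\to\infty$ with $\log\Gamma=o(N)$. Fix $0<A<1/D$ and put $r=\lfloor A\log\Gamma\rfloor$. Uniformly over $\tau\in\mathfrak T_{\rm rand}$ with $\P_\infty(\tau\le2N)\le2N/\Gamma$,
\[
\min_{T\in I_N}\P_T(T<\tau\le T+r)\to0.
\]
\end{lemma}

\section{Proofs}\label{app:proofs}

\pf{Proposition~\ref{prop:valid}}
Given $u_1,\dots,u_{t-1}$, the permutation $\pi_t$ is fixed and $u_t$ is uniform by (F1). The map $u_t\mapsto p_t$ permutes the $t$-bins by translation, so $p_t$ is conditionally uniform too. Thus each $M_{k,\cdot}$ is a martingale started at $M_{k,k-1}=1$, and $S_t-W_t$ and $\bar S_t-W_t$ are martingales with mean zero. Since $Z_t\le S_t$, optional stopping gives
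\[
b\,\P_\infty(\tau\le m)\le\E_\infty W_{\tau\wedge m}\le W_m
\]
for each alarm. For unit weights and $b=\gamma$, letting $m\to\infty$ gives $\gamma\,\P_\infty(\tau<\infty)\le\E_\infty\tau$. This yields $\E_\infty\tau\ge\gamma$ whether or not $\tau$ is almost surely finite. The last claim follows from $\bar S_t\ge\rho t$.\done

\pf{Theorem~\ref{thm:delay}}
Choose $\mu\in(1/A_0,D_s)$ and apply Lemma~\ref{lem:growth} with $r=\lfloor A\beta\rfloor$. Its constants do not depend on $A$. For large $n$ we have $\theta\le T+1$. Outside the exceptional event, all three statistics at time $T+r$ are then at least
\[
(1-\rho)w_{T+1}2^{-\theta}e^{\mu r}=b\,(1-\rho)2^{-\theta}e^{\mu r-\beta}.
\]
This eventually exceeds $b$, since $\mu A>1$ and $\beta\to\infty$. Halving $c$ to absorb the rounding gives \eqref{eq:tail}. The other claims follow because $\P_T(\tau>T)=\P_\infty(\tau>T)\ge1-W_T/b$.\done

\pf{Corollary~\ref{cor:pfa}}
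Here $\beta\sim(1+\eta)\log T$ is admissible and $q\ge1-\alpha$. Apply Theorem~\ref{thm:delay} with a constant strictly between $1/D_s$ and $A/(1+\eta)$.\done

\pf{Corollary~\ref{cor:arl}}
Here $\beta=B=\log\gamma$. Since $K_*\le(T/B)^{1/8}$ and $T/B\to\infty$, the sequence $\beta$ is admissible and $B=o(T/K_*^2)$. So for every fixed $A\ge A_0>1/D_s$, the bound \eqref{eq:tail} eventually reads $\P_T(\tau>T+AB)\le\gamma^{-cA}$. Use it at $A_0$ and at $A_1=\max(A_0,1/c)$. As $\bar\tau\le\lceil\gamma/\rho\rceil$,
\[
\E_T(\bar\tau-T)^+\le A_0B+A_1B\,\gamma^{-cA_0}+\lceil\gamma/\rho\rceil\gamma^{-1}=A_0B+O(1).
\]
If $T=o(\gamma)$, each alarm has $\P_T(\tau>T)\ge1-T/\gamma\to1$. Divide by this probability and let $A_0\downarrow1/D_s$.\done

\pf{Theorem~\ref{thm:pfa}}
With $\Gamma=N$, every stopping time satisfies the hypothesis of Lemma~\ref{lem:lower}. Hence $d_N^*>\lfloor A\log N\rfloor$ eventually for each $A<1/D$, which is Part~1.

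For Part~2, validity is Proposition~\ref{prop:valid}. Let $T_N\in I_N$ maximize the displayed probability. Corollary~\ref{cor:pfa} with $\eta=0$, applied along $T_N$, shows that the maximum tends to zero. Since $\P_T(\tau\le T)\le\bar\alpha<\delta$ for all $T$, the alarm eventually achieves the window $\lceil A\log N\rceil$. Let $A\downarrow1/D$.\done

\pf{Theorem~\ref{thm:arl}}
Every $\tau\in\mathcal C_\gamma(\mathfrak T)$ satisfies the hypothesis of Lemma~\ref{lem:lower} with $\Gamma=\gamma$. At the minimizing changepoint $T$,
\[
\mathcal R_\gamma(\tau)\ge r\,\P_T(\tau>T+r)\ge r\,\{1-N/\gamma-o(1)\},
\]
uniformly in $\tau$. Letting $A\uparrow1/D$ gives Part~1.

In Part~2, the first two claims are Proposition~\ref{prop:valid}. Along any sequence $\gamma\to\infty$, apply Corollary~\ref{cor:arl} to changepoints attaining the maximum in $\mathcal R_\gamma(\bar\tau)$. This gives $\limsup\mathcal R_\gamma(\bar\tau)/\log\gamma\le1/D$, and Part~1 then gives both limits.\done

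\pf{Lemma~\ref{lem:step}}
Let $h_\nu$ be the average of $h$ over each $\nu$-bin. Along powers of two, $h_\nu\to h$ almost everywhere. Since $x\log x\ge-1/e$, Fatou's lemma gives a $\nu$ with $\int h_\nu\log h_\nu>\mu$. For $g=(1-\xi)h_\nu+\xi$ with $\xi>0$ small enough,
\[
\int h\log g=\int h_\nu\log g\ge\int h_\nu\log h_\nu+\log(1-\xi)>\mu.
\]
This defines $g$ and $\epsilon$.

For $0\le i\le Q$, let $\varphi(i/Q)$ be $\log g^\uparrow(\min\{(i+2)/Q,1\})$ rounded up to a multiple of $1/Q$, and interpolate linearly. Then $\varphi$ is one of the $\varphi_\theta$, and by monotonicity $\varphi(p)\ge\log g^\uparrow(x)$ whenever $x\le p+1/Q$. As $Q\to\infty$, $\varphi$ stays bounded and tends to $\log g^\uparrow$ away from its jumps. So $\int e^\varphi\le e^\epsilon$ for large $Q$, which gives \eqref{eq:majorant}.\done

\pf{Lemma~\ref{lem:uniform}}
By scaling, take $C=1$. First consider $z=V$. The sum is linear in $\phi$, so the supremum is attained at a family with values $\pm1$. By \eqref{eq:scales}, $O(r/\sqrt B)$ blocks meet $\W$, so there are $2^{O(Kr/\sqrt B)}=e^{o(r)}$ such families. By (F3) and a union bound, the supremum for $z=V$ is at most $\epsilon r/2$, except with probability $e^{o(r)}e^{-\epsilon^2r/8}$.

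Next choose $\omega>0$ such that $\int_Gh\le\epsilon/8$ for every set $G$ of Lebesgue measure at most $4\omega$. One such $G$ is the set of points of $[0,1]$ within $2\omega/K$ of a multiple of $1/K$. By (F3), at most $\epsilon r/4$ of the $V_t$, $t\in\W$, lie in this $G$, except with probability $e^{-\epsilon^2r/32}$.

Finally, let $\widehat F$ be the empirical CDF of $Y_1,\dots,Y_T$, and define $\widehat V_t$ like $V_t$ with $\widehat F$ in place of $F$. For $t>T$, the first $T$ scores contribute $T\widehat V_t$ to $tu_t$, and the others contribute between $0$ and $t-T$. Therefore
\begin{equation}\label{eq:compare}
|z_t-V_t|\le\|\widehat F-F\|_\infty+(r+1)/T\qquad\text{for }t\in\W\text{ and }z\in\{u,\tilde u\}.
\end{equation}
By (F4) and $rK=o(T)$, the right side is eventually at most $2\omega/K$, except with probability $2e^{-2\omega^2T/K^2}$.

Outside the three exceptional events, $z_t$ and $V_t$ share a $K$-bin unless $V_t\in G$. Replacing $V$ by $z$ thus changes each sum by at most $2\cdot\epsilon r/4$, which proves the inequality. Since $K\le2K_*$, and $r$ and $T/K_*^2$ both diverge, any $c<\min(\epsilon^2/32,\omega^2/2)$ works.\done

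\pf{Lemma~\ref{lem:growth}}
Take $\epsilon,\nu,g,\theta,Q$ from Lemma~\ref{lem:step}. Let $\J$ be the set of $j$ with $J_{j-1}\cup J_j\subseteq\W$. The blocks $J_j$, $j\in\J$, cover all of $\W$ except for parts of at most three blocks, so $\sum_{j\in\J}\ell_j=r-o(r)$. By \eqref{eq:scales}, for large $n$ and all $j\in\J$, the number $\nu$ divides $K_j$, $K_j/T\le1/Q$, and $\ell_j\le2\ell_{j-1}$.

For $j\in\J$, order the $K_j$-bins by increasing count, breaking ties from left to right. Let $g_j$ equal $g^\uparrow(v/K_j)$ on the bin that has exactly $v$ predecessors. Then $g_j$ takes the same $K_j$ values as $g$, ordered like the counts, so (F5) gives
\begin{equation}\label{eq:fit}
\sum_{t\in J_{j-1}}\log\frac{g_j(u_t)}{g(u_t)}\ge0.
\end{equation}
Now let $t\in J_j$, and suppose that the bin containing $\tilde u_t$ has $v$ predecessors. Each of them contains the midpoints of at least $t/K_j-1$ positions, and $\pi_t$ lists all these positions before $R_t$. Hence $p_t\ge\{\pi_t(R_t)-1\}/t\ge v/K_j-1/Q$, and \eqref{eq:majorant} gives
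\begin{equation}\label{eq:bet}
\log f_\theta(p_t)\ge\log g_j(\tilde u_t)-\epsilon.
\end{equation}

Work on the event of Lemma~\ref{lem:uniform} with $C=4\|\log g\|_\infty$. Its bound holds for all families at once, so we may choose them from the data. Take first the family equal to $\log g_j$ on $J_j$, and then the family equal to $(\ell_j/\ell_{j-1})\log(g_j/g)$ on $J_{j-1}$, for $j\in\J$ and zero elsewhere. Using \eqref{eq:fit} for the second, we get
\begin{align*}
\sum_{j\in\J}\sum_{t\in J_j}\log g_j(\tilde u_t)&\ge\sum_{j\in\J}\ell_j\int h\log g_j-\epsilon r,\\
0&\ge\sum_{j\in\J}\ell_j\int h\log\frac g{g_j}-\epsilon r.
\end{align*}
When we add these inequalities, $g_j$ cancels on the right. By \eqref{eq:bet} and the boundedness of $\log f_\theta$ on the $o(r)$ uncovered times,
\[
\sum_{t\in\W}\log f_\theta(p_t)\ge r\int h\log g-3\epsilon r-o(r)=(\mu+\epsilon)r-o(r).
\]
The $o(r)$ term is deterministic, so the right side is at least $\mu r$ for large $n$.\done

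\pf{Lemma~\ref{lem:lower}}
Let $E_T=\{T<\tau\le T+r\}$. Eventually $r\le N$, and each outcome belongs to at most $r$ of these events, so
\[
\sum_{T\in I_N}\P_\infty(E_T)\le r\,\P_\infty(\tau\le2N)\le2rN/\Gamma.
\]
As $|I_N|\ge(1-\kappa)N$, some $T\in I_N$ has $\P_\infty(E_T)\le2r/\{(1-\kappa)\Gamma\}$. Choose $D'\in(D,1/A)$. Up to time $T+r$, the likelihood ratio of $\P_T$ to $\P_\infty$ is $\prod_{t=T+1}^{T+r}L(X_t)$. Splitting $E_T$ according to whether this exceeds $e^{rD'}$ gives
\[
\P_T(E_T)\le\frac{2r}{1-\kappa}\,\Gamma^{AD'-1}+P_1^{\otimes r}\Bigl(\sum_{i=1}^r\log L(X_i)>rD'\Bigr).
\]
Neither term depends on $\tau$. The first vanishes because $AD'<1$. The second vanishes by the law of large numbers, since $\log L$ has finite mean $D$ under $P_1$.\done

\begin{remark}[A detector without learning]\label{rem:unsorted}
Drop the word ``nondecreasing'' from the definition of the $\varphi_\theta$, and take $p_t=u_t$. Approximating $\log g$ from Lemma~\ref{lem:step} boundedly and almost everywhere gives a $\theta$ with $\int h\log f_\theta=\mu+2\epsilon'$ for some $\epsilon'>0$. Let $r\to\infty$ with $r=o(T)$. Since $\log f_\theta$ is Lipschitz, \eqref{eq:compare} and (F4) show that replacing $u_t$ by $V_t$ changes $\sum_{t\in\W}\log f_\theta(u_t)$ by at most $\epsilon'r$, except with probability $e^{-cT}$. Then (F3) gives Lemma~\ref{lem:growth} with failure probability $e^{-cr}$, after reducing $c$. The proofs of the main results are unchanged, so they all hold for this simpler detector as well.
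\end{remark}

\end{document}
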